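\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title[Incompressibility of Galois endomorphisms]{A short proof of incompressibility for Galois polarized endomorphisms of ruled surfaces}
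\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Fang, Luo and Zhang on the incompressibility of Galois $q$-polarized endomorphisms of smooth projective birationally ruled surfaces. For rational surfaces we show that the exponent of the Galois group divides $q$, and we remove their hypothesis $q>2$. For irrational surfaces we recover their optimal bounds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field $\bk$ is algebraically closed of characteristic zero.

\medskip

The essential dimension $\ed(f)$ of a finite cover $f\colon X\to Y$, due to Buhler and Reichstein \cite{BR97}, counts the parameters needed to define $f$ birationally; see Definition~\ref{def: ed}. The cover is \emph{incompressible} when $\ed(f)=\dim X$.

Let $q\ge 2$ be an integer. An endomorphism $f$ of a smooth projective variety $X$ is \emph{$q$-polarized} if $f^*H\sim qH$ for some ample divisor $H$. Such an $f$ is finite of degree $q^{\dim X}$. Koll\'ar and Zhuang \cite[Question~19]{KZ} asked if it must be incompressible. Luo, Oguiso and Zhang \cite{LOZ25} gave counterexamples, along with positive results for abelian varieties.

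Call $f$ \emph{Galois} if the extension $K(X)/f^*K(X)$ is Galois. Its Galois group $G$ then acts on $X$, and $f$ is the quotient map. Luo and Zhang \cite{LZ26} used the Shephard--Todd classification to describe the Galois polarized endomorphisms of projective spaces and to show that they are incompressible. Fang, Luo and Zhang \cite{FLZ26} treated birationally ruled surfaces. Jiang and Luo \cite{JL26} have since shown, again by means of reflection groups, that a smooth complex rationally connected projective variety with a Galois polarized endomorphism is toric.

We give a short proof of the two theorems of \cite{FLZ26}. The first concerns rational surfaces.

\begin{theorem}\label{thm: rational}
Let $f$ be a Galois $q$-polarized endomorphism of a smooth projective rational surface $X$, with Galois group $G$. If $X=\bP^1\times\bP^1$, assume that $f$ preserves each of the two rulings. Then:
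\begin{enumerate}
\item $g^q=\id$ for every $g\in G$.
\item $f$ is incompressible.
\end{enumerate}
\end{theorem}

\begin{remark}
For $q>2$, assertion (2) is \cite[Theorem~1.1]{FLZ26}. Here $q=2$ is allowed as well; for $X=\bP^2$ that case is contained in \cite{LZ26}. The hypothesis on $\bP^1\times\bP^1$ cannot be dropped, because of the cyclic cover $(x,y)\mapsto(y,x^{q^2})$ of \cite[Example~5.13]{LOZ25}. Since any $f$ permutes the two rulings, the theorem does apply to $f^2$ whenever $f^2$ is Galois.
\end{remark}

By S.-W.~Zhang's classification \cite[Proposition~2.3.1]{ZhS06} (see also \cite{Nak02}), an irrational birationally ruled smooth projective surface with a polarized endomorphism has the form $\bP_C(V)$, where $V$ is a rank two bundle on an elliptic curve $C$. Moreover, if $V=\cO_C\oplus\cL$ with $\deg\cL=0$, then $\cL$ is torsion. Thus the next theorem, which is \cite[Theorem~1.3 and Remark~1.4]{FLZ26}, covers all the remaining surfaces.

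\begin{theorem}\label{thm: elliptic}
Let $X=\bP_C(V)$ be a ruled surface over an elliptic curve $C$, and let $f$ be a Galois $q$-polarized endomorphism of $X$ with $q>2$.
\begin{enumerate}
\item If $V$ is indecomposable, then $f$ is incompressible.
\item Let $V=\cO_C\oplus\cL$. Put $n=|\deg\cL|$ if $\deg\cL\ne0$, and $n=\ord(\cL)$ otherwise. If $q\nmid n$, then $f$ is incompressible. In particular, this holds for $q>N:=\max\{2,n\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{FLZ26}, we start from the fact that $G$ is cyclic or dihedral if $f$ is compressible. Two observations shorten the rest of the argument.

The first is Theorem~\ref{thm: rational}(1). It concerns one element of $G$ at a time, and for $q>2$ it excludes cyclic and dihedral groups together. Its proof looks only at a pair of curves or at a single fiber. So we need neither reflection groups, nor the Chevalley--Shephard--Todd theorem, nor the finiteness and the global configuration of the negative curves.

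The second is that, for $q>2$, a cyclic or dihedral group of order $q^2$ has at most one normal subgroup of order $q$, while every fibration of an elliptic ruled surface produces one. This settles the torsion case of Theorem~\ref{thm: elliptic}, and makes the exclusion of the dihedral group of order $16$ in \cite[Lemma~4.5]{FLZ26} unnecessary.

No result of \cite{FLZ26} is assumed, but several ideas come from there. Applying the projection formula to negative curves and counting fixed points on them both occur in \cite[Lemma~2.13]{FLZ26}. Our Lemma~\ref{lem: sections} is essentially \cite[Lemma~4.3]{FLZ26}, with a different proof. The translation argument and the function $u$ in Section~\ref{sec: irrational} appear in \cite[Lemma~4.6]{FLZ26}.
\end{remark}

Section~\ref{sec: prelim} collects elementary facts. Theorem~\ref{thm: rational} is proved in Section~\ref{sec: rational}. Section~\ref{sec: irrational} contains the proof of Theorem~\ref{thm: elliptic} and an example showing that its bound is sharp.

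\section{Preliminary results}\label{sec: prelim}

For basic facts on rational and ruled surfaces we refer to \cite[Chapter~V]{Har}. From now on, $X$ is a smooth projective surface, $f$ is a Galois $q$-polarized endomorphism of $X$, and $G$ is its Galois group. So $|G|=\deg f=q^2$. We fix an ample $H$ with $f^*H\sim qH$, and write $N^1(X)$ for the space of $\mathbb{Q}$-divisors modulo numerical equivalence. Curves are reduced and irreducible.

\subsection{Group actions}

The first lemma is Cartan's classical linearization.

\begin{lemma}\label{lem: fixed}
Let $\Gamma$ be a finite group acting faithfully on a smooth variety $Z$, and let $h\in\Gamma$.
\begin{enumerate}
\item If $\Gamma$ fixes a point $x$, then it acts faithfully on $T_xZ$.
\item The fixed locus $\Fix(h)$ is smooth, with tangent space $(T_xZ)^h$ at each of its points $x$.
\item If $Z$ is a surface and $h$ fixes pointwise two distinct curves that meet, then $h=\id$.
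\end{enumerate}
\end{lemma}

\begin{proof}
At a fixed point, averaging gives an equivariant section of $\mathfrak{m}_x\to\mathfrak{m}_x/\mathfrak{m}_x^2$, hence formal coordinates in which the action is linear. This proves (1) and (2), and (2) implies (3).
\end{proof}

\begin{lemma}\label{lem: group}
Suppose that $q>2$ and that $G$ embeds in $\PGL(2,\bk)$. Then:
\begin{enumerate}
\item $G$ has an element of order greater than $q$.
\item If $G_0$ is a normal subgroup of order $q$, then it is the only one, and it is cyclic. If $G_0$ is central, then $G$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite subgroup of $\PGL(2,\bk)$ is cyclic, dihedral, or of order $12$, $24$ or $60$ (see \cite{Bea10}). These three numbers are not squares, and the lemma is clear for cyclic groups. So let $G$ be dihedral. Its rotation subgroup is cyclic of order $q^2/2>q$, which gives (1). A normal subgroup not contained in the rotation subgroup has index at most $2$. Hence $G_0$ is the unique subgroup of order $q$ of the rotation subgroup. It is not central, since the center of $G$ has order at most $2$.
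\end{proof}

\subsection{Essential dimensions}

\begin{definition}[\cite{BR97}]\label{def: ed}
Put $E=K(X)$ and $F=f^*K(X)$. Then $\ed(f)$ is the least transcendence degree over $\bk$ of a field $\bk\subseteq F_0\subseteq F$ for which some field $F_0\subseteq E_0\subseteq E$ satisfies $[E_0:F_0]=[E:F]$ and $E_0F=E$.
\end{definition}

\begin{lemma}[cf.~{\cite[Lemma~2.2]{BR97}}]\label{lem: curve}
If $f$ is compressible, then there is a dominant $G$-equivariant rational map $X\dashrightarrow Y$ to a smooth projective curve on which $G$ acts faithfully.
\end{lemma}

\begin{proof}
Take $F_0$ and $E_0$ as above, of transcendence degree at most one. The algebraic closure $E_1$ of $F_0$ in $E$ is $G$-stable and contains $E_0$. Since $E_1F=E$, the group $G$ acts faithfully on $E_1$. In particular $E_1\neq\bk$, so $E_1$ is the function field of a curve $Y$ as required.
\end{proof}

\subsection{Numerical classes and fibrations}

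The next lemma is standard; compare \cite{Nak02}. We write $\bF_d$, $d\ge0$, for the Hirzebruch surfaces.

\begin{lemma}\label{lem: numerical}
The following statements hold.
\begin{enumerate}
\item $(f_*D)^2=q^2D^2$ for every divisor $D$.
\item $G$ acts trivially on $N^1(X)$. Every curve $C$ with $C^2<0$ is $G$-stable.
\item Let $X$ be $\bP^2$, a Hirzebruch surface, or a $\bP^1$-bundle over an elliptic curve. If $X=\bF_0$, assume that $f$ preserves each ruling. Then $f_*=f^*=q\cdot\id$ on $N^1(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the finite-dimensional space $N^1(X)$ we have $f_*f^*=q^2\cdot\id$. So $f_*$ is invertible and $f^*f_*=q^2\cdot\id$. Thus $(f_*D)^2=D\cdot f^*f_*D=q^2D^2$, which is (1).

For $g\in G$, the equality $f_*g_*=f_*$ gives $g_*=\id$. If $C^2<0$, then $g(C)\cdot C<0$, so $g(C)=C$. This is (2).

For (3), note that $f_*H\equiv qH$, which settles $\bP^2$. In the other cases $N^1(X)$ is spanned by $H$ and a fiber $F$ of a ruling. The curve $f(F)$ is again a fiber of that ruling. For $\bF_0$ this is assumed. Over an elliptic curve it holds because $f(F)$ is rational. For $\bF_d$ with $d\geq1$ it follows from (1), since the fibers are the only curves of self-intersection zero. Now $f_*F\cdot H=qF\cdot H$ gives $f_*F\equiv qF$.
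\end{proof}

\begin{lemma}\label{lem: fibration}
Suppose that $f_*=f^*=q\cdot\id$ on $N^1(X)$. Let $\phi\colon X\to B$ be a surjective morphism with connected fibers onto a smooth curve. Then $f$ and the action of $G$ descend to $B$. The induced endomorphism $f_B$ has degree $q$ and is the quotient map by $G$. In particular, $\Ker(G\to\Aut(B))$ has order $q$.
\end{lemma}

\begin{proof}
Let $F$ be a fiber. A curve $D$ lies in a fiber if and only if $D\cdot F=0$. Both $f$ and $G$ preserve this condition, so they descend to $B$. From $f^*F\equiv qF$ we get $\deg f_B=q$. The field $K(B)^G$ is an algebraic extension of $f^*K(B)$ inside $K(X)^G=f^*K(X)$. As $K(B)$ is algebraically closed in $K(X)$, it follows that $K(B)^G=f^*K(B)$.
\end{proof}

\section{Galois endomorphisms of rational surfaces}\label{sec: rational}

By Lemma~\ref{lem: fixed}(3), we have $g^q=\id$ as soon as $g^q$ fixes pointwise two curves that meet. The following lemma provides such curves.

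\begin{lemma}\label{lem: key}
Let $g\in G$, and let $C\subset X$ be a $g$-stable curve. Then $g^q$ fixes $C$ pointwise in each of the following cases:
\begin{enumerate}
\item $f_*C\equiv qC$, and $C\cdot D=1$ for some divisor $D$.
\item $C^2\in\{-1,-2,-3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be the degree of $C\to f(C)$, so that $f_*C=\delta f(C)$. Since $g|_C$ is an automorphism of $C$ over $f(C)$, its order divides $\delta$. It is therefore enough to show that $\delta\mid q$. In case (1),
$$q=f_*C\cdot D=\delta\,(f(C)\cdot D).$$
In case (2), Lemma~\ref{lem: numerical}(1) gives
$$\delta^2f(C)^2=q^2C^2.$$
So $\delta^2$ divides $q^2C^2$, and $\delta\mid q$ because $C^2$ is squarefree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rational}(1)]
Let $g\in G$, and put $h=g^q$.

\medskip

\textbf{Case 1}: $X$ is $\bP^2$ or $\bF_d$. Here $f_*=q\cdot\id$ by Lemma~\ref{lem: numerical}(3). There are two distinct $g$-stable curves $C_1,C_2$ with $C_1\cdot C_2=1$. On $\bP^2$, diagonalize $g$ and take two coordinate lines. On $\bF_d$, every ruling has a $g$-stable fiber, since $g$ has a fixed point on the base. Take such a fiber from each ruling if $d=0$, and such a fiber together with the negative section if $d\ge1$. By Lemma~\ref{lem: key}(1), $h$ fixes $C_1$ and $C_2$ pointwise. Hence $h=\id$.

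\medskip

\textbf{Case 2}: $X$ is any other rational surface. Then $X$ is obtained from some $\bF_d$ by at least one blow-up, so the induced map $X\to\bP^1$ has a reducible fiber $F$. The support of $F$ is a simple normal crossing tree of smooth rational curves $C$, each with $C^2<0$ and $K_X\cdot C=-2-C^2$. All of them are $G$-stable by Lemma~\ref{lem: numerical}(2).

Suppose that $h\ne\id$. Let $E$ be the reduced sum of the $(-1)$-curves in $F$. By Lemma~\ref{lem: key}(2), $h$ fixes these curves pointwise, so they are pairwise disjoint. We claim that
\begin{equation}\label{eq: KE}
K_X\cdot C\ \ge\ E\cdot C\qquad\text{for every component $C$ of $F$.}
\end{equation}
If $C\subseteq E$, both sides equal $-1$. If $C$ is disjoint from $E$, then $C^2\le-2$, so $K_X\cdot C\ge0=E\cdot C$. In the remaining case $C$ meets a different curve that $h$ fixes pointwise, so $h|_C\ne\id$. Then $C^2\le-4$ by Lemma~\ref{lem: key}(2). Also $E\cdot C\le2$, because $E$ meets $C\cong\bP^1$ transversally and only at fixed points of $h|_C$. Thus $K_X\cdot C\ge2\ge E\cdot C$, which proves the claim.

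Summing \eqref{eq: KE} with the multiplicities of $F$, we obtain the contradiction
$$-2=K_X\cdot F\ \ge\ E\cdot F=0.$$
Hence $h=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rational}(2)]
Suppose that $f$ is compressible, and take $X\dashrightarrow Y$ as in Lemma~\ref{lem: curve}. Since $X$ is rational, $Y\cong\bP^1$. If $q>2$, then $G$ has an element of order greater than $q$ by Lemma~\ref{lem: group}(1), contrary to assertion (1). This completes the proof in the range considered in \cite{FLZ26}.

Now let $q=2$, so that $G\cong(\mathbb{Z}/2\mathbb{Z})^2$ by assertion (1). Then $G$ fixes a point of $X$. On $\bP^2$, take the unique isolated fixed point of an involution in $G$. On $\bF_d$, the group $G$ acts on the base of each ruling through a group of order $2$ by Lemma~\ref{lem: fibration}. So the curves $C_1,C_2$ of Case~1 can be chosen $G$-stable, and we take their common point. In Case~2, take the common point of two components of $F$.

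The going down theorem \cite[Proposition~A.2]{RY00} states that if a finite abelian group fixes a smooth point of a variety, then it fixes a point of any projective variety to which that variety has an equivariant rational map. So $G$ fixes a point $y\in Y$. By Lemma~\ref{lem: fixed}(1) it acts faithfully on the line $T_yY$ and is therefore cyclic, a contradiction.
\end{proof}

\section{Galois endomorphisms of irrational ruled surfaces}\label{sec: irrational}

In this section, $\pi\colon X=\bP_C(V)\to C$ is a ruled surface over an elliptic curve.

\begin{lemma}\label{lem: sections}
Let $h$ be an automorphism of $X$ of order $q>2$ with $\pi\circ h=\pi$. For $x\in\Fix(h)$, put $\lambda(x)=\det(dh_x)$. Then:
\begin{enumerate}
\item $\lambda$ is locally constant, and its values are primitive $q$-th roots of unity. The restriction of $h$ to each fiber has order $q$.
\item $\Fix(h)$ consists of two disjoint sections. Hence $V$ is decomposable.
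\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi\circ h=\pi$, the eigenvalues of $dh_x$ are $1$ and $\lambda(x)$, the latter on the tangent line to the fiber. By Lemma~\ref{lem: fixed}, $\lambda(x)$ has order $q$, and $\Fix(h)$ is smooth of pure dimension one and transverse to the fibers. The function $\lambda$ is regular and takes finitely many values, so it is locally constant.

On any fiber, $h$ has the form $z\mapsto\zeta z$ in a suitable coordinate, and $\lambda$ takes the values $\zeta$ and $\zeta^{-1}$ at $0$ and $\infty$. So $\zeta$ has order $q$, and $\Fix(h)\to C$ is an \'etale double cover. As $q>2$, we have $\zeta\ne\zeta^{-1}$, so this cover is disconnected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: elliptic}]
Suppose that $f$ is compressible. We must show that $V$ is decomposable and that $q\mid n$.

By Lemmas~\ref{lem: numerical}(3) and \ref{lem: fibration}, the group $G_0=\Ker(G\to\Aut(C))$ has order $q$. Take $X\dashrightarrow Y$ as in Lemma~\ref{lem: curve}. This map does not factor through $\pi$, because $G_0$ acts nontrivially on $Y$. So a general fiber of $\pi$ dominates $Y$, and $Y\cong\bP^1$. By Lemma~\ref{lem: group}(2), $G_0=\langle h\rangle$ is cyclic and is the only normal subgroup of order $q$ in $G$. By Lemma~\ref{lem: sections}(2), $V$ is decomposable. This proves (1). Now let $V=\cO_C\oplus\cL$.

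\medskip

\textbf{Case 1}: $\cL$ is torsion of order $n$. The two summands of $V$ give disjoint sections $S_0,S_\infty$ with $\cO_X(S_0-S_\infty)\cong\pi^*\cL^{\pm1}$. Thus $nS_0\sim nS_\infty$, and these two divisors define a morphism $u\colon X\to\bP^1$ of degree $n$ on each fiber $F$ of $\pi$. Let $X\to B\to\bP^1$ be its Stein factorization. By Lemma~\ref{lem: fibration}, $\Ker(G\to\Aut(B))$ is a normal subgroup of order $q$, so it equals $G_0$. Hence $u|_F$ factors through the map $F\to F/G_0$, which has degree $q$ by Lemma~\ref{lem: sections}(1). Therefore $q\mid n$.

\medskip

\textbf{Case 2}: $|\deg\cL|=n>0$. There is a section $S$ with $S^2=-n$. It is $G$-stable by Lemma~\ref{lem: numerical}(2), so $h$ fixes it pointwise. By Lemma~\ref{lem: sections}(1), $\lambda$ is constant on $S$, equal to a primitive $q$-th root of unity $\zeta$. Let $g\in G$ and write $g^{-1}hg=h^j$. Taking determinants of differentials at a point $x\in S$ gives $\zeta^j=\lambda(g(x))=\zeta$. Thus $G_0$ is central, and $G$ is cyclic by Lemma~\ref{lem: group}(2).

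By Lemma~\ref{lem: fibration}, the cyclic group $G/G_0$ is the Galois group of the degree $q$ endomorphism $f_C$ of the elliptic curve $C$. So it is generated by the translation $t_c$ by a point $c$ of order $q$. The normal bundle of $S\cong C$ has degree $-n$, and its isomorphism class is $t_c$-invariant because $S$ is $G$-stable. Translating a divisor of degree $-n$ by $c$ changes its sum in $C$ by $-nc$. Hence $nc=0$ by Abel's theorem, that is, $q\mid n$.
\end{proof}

The bound in Theorem~\ref{thm: elliptic}(2) was shown to be sharp in \cite[Examples~4.9 and 4.10]{FLZ26}. For completeness, here is a variant of those examples that treats both cases together.

\begin{example}
Fix $q\geq 2$. Let $C$ be an elliptic curve with an endomorphism $\alpha$ such that $\alpha^2=[-q]$ and $\Ker\alpha=\langle c\rangle$ is cyclic of order $q$. One may take multiplication by $\sqrt{-q}$ on $\mathbb{C}/\mathbb{Z}[\sqrt{-q}]$, which is defined over $\overline{\mathbb{Q}}$. Let $\xi$ be a primitive $q^2$-th root of unity. The quotient of $C\times\mathbf{A}^1$ by $(x,z)\mapsto(x+c,\xi^qz)$ is a line bundle $\eta$ of order $q$ on $C/\langle c\rangle\cong C$, and $\alpha^*\eta\cong\cO_C$.

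For a line bundle $\cM$ on $C$, put $\cL=\alpha^*\cM$ and $\cL'=\cM^{\otimes q}\otimes\eta$. The fiberwise $q$-th power gives a map of total spaces $\cL\to\cL^{\otimes q}\cong\alpha^*\cL'\to\cL'$. It extends to a finite morphism
$$f\colon\bP_C(\cO_C\oplus\cL)\longrightarrow\bP_C(\cO_C\oplus\cL')$$
of degree $q^2$. Let $\theta$ be the natural lift of $t_c$ to $\alpha^*\cM$. The automorphism $\xi\theta$ has order $q^2$ and leaves $f$ invariant. So $f$ is a cyclic cover, and $\ed(f)=1$ by Kummer theory.

If $\deg\cM=1$, then $\cL$ and $\cL'$ have degree $q$, so they differ by a translation. If instead we choose $\cM$ of degree zero with $\alpha^*\cM\cong\eta$, then $\cM^{\otimes(-q)}\cong\alpha^*\eta\cong\cO_C$, so $\cL\cong\cL'\cong\eta$. In both cases $f$ becomes an endomorphism of a surface with $n=q$. Its pull-back multiplies the classes of a fiber and of the zero section by $q$. Hence $f^*H\equiv qH$ for every ample $H$, and this numerical condition implies that $f$ is $q$-polarized by \cite[Lemma~2.3]{NZ}.
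\end{example}

\begin{thebibliography}{99}

\bibitem{Bea10}
A.~Beauville,
\newblock {\em Finite subgroups of $\mathrm{PGL}_2(K)$.}
\newblock Contemp. Math. \textbf{522} (2010), 23--29.

\bibitem{BR97}
J.~Buhler and Z.~Reichstein,
\newblock {\em On the essential dimension of a finite group.}
\newblock Compos. Math. \textbf{106} (1997), no. 2, 159--179.

\bibitem{FLZ26}
Q.~Fang, Y.~Luo and D.-Q.~Zhang,
\newblock {\em Essential dimensions of polarized endomorphisms of certain algebraic surfaces.}
\newblock Preprint, arXiv:2606.24103.

\bibitem{Har}
R.~Hartshorne,
\newblock {\em Algebraic geometry.}
\newblock Graduate Texts in Mathematics \textbf{52}, Springer (1977).

\bibitem{JL26}
Z.~Jiang and Y.~Luo,
\newblock {\em Varieties admitting polarized Galois endomorphisms.}
\newblock Preprint, arXiv:2610.05248.

\bibitem{KZ}
J.~Koll\'ar and Z.~Zhuang,
\newblock {\em Essential dimension of isogenies.}
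\newblock Pure Appl. Math. Q. \textbf{22} (2026), no. 2, 675--690.

\bibitem{LOZ25}
Y.~Luo, K.~Oguiso and D.-Q.~Zhang,
\newblock {\em Essential dimensions of polarized endomorphisms of abelian varieties.}
\newblock Preprint, arXiv:2512.04942.

\bibitem{LZ26}
Y.~Luo and D.-Q.~Zhang,
\newblock {\em Galois self-covers of projective spaces and essential dimensions.}
\newblock Preprint, arXiv:2606.10207.

\bibitem{Nak02}
N.~Nakayama,
\newblock {\em Ruled surfaces with non-trivial surjective endomorphisms.}
\newblock Kyushu J. Math. \textbf{56} (2002), no. 2, 433--446.

\bibitem{NZ}
N.~Nakayama and D.-Q.~Zhang,
\newblock {\em Polarized endomorphisms of complex normal varieties.}
\newblock Math. Ann. \textbf{346} (2010), no. 4, 991--1018.

\bibitem{RY00}
Z.~Reichstein and B.~Youssin,
\newblock {\em Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o.
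\newblock Canad. J. Math. \textbf{52} (2000), no. 5, 1018--1056.

\bibitem{ZhS06}
S.-W.~Zhang,
\newblock {\em Distributions in algebraic dynamics.}
\newblock Surv. Differ. Geom. \textbf{10} (2006), 381--430.

\end{thebibliography}

\end{document}
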